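\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Positivity of the electron density]{Positivity of the electron density of atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider eigenfunctions of non-relativistic atoms and molecules with $N$ electrons and fixed nuclei. We prove that the electron density is strictly positive at every point other than the nuclei if $N\ge4$, or if $N=3$ and there are at least two nuclei. This holds for ground states and excited states of any symmetry. More generally, for $K\le N-3$ the $K$-electron density has no zero away from the coalescence points. For atomic ground states with $N\ge4$ it follows that the density is positive on all of $\R^3$. For $N\ge5$ electrons in a real analytic potential, in $\R^3$ or on a torus, the density of every eigenfunction is positive everywhere. The proof follows a complex singularity, created where two pairs of particles coalesce at once, around the branch points of the electron repulsion.
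\end{abstract}

\maketitle

\section{Introduction and results}

Let $N$ non-relativistic electrons move in the field of $L\ge1$ nuclei with charges $Z_k>0$, clamped at distinct points $R_k\in\R^3$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{j=1}^N\big\{-\Delta_j+V(x_j)\big\}+\sum_{1\le i<j\le N}V_{ee}(x_i-x_j),
\end{equation}
where
\begin{equation}\label{eq:V}
V(x)=-\sum_{k=1}^L\frac{Z_k}{|x-R_k|},\qquad V_{ee}(x)=\frac1{|x|}.
\end{equation}
Let $\Psi\in\bigwedge_{i=1}^NL^2(\R^3;\C^q)$ be an eigenfunction, where $q$ is the number of spin states. As $H$ does not act on spin, each spin component $\psi$ of $\Psi$ solves
\begin{equation}\label{eq:S}
H\psi=E\psi,\qquad \psi\in W^{2,2}_{\rm loc}(\R^{3N}).
\end{equation}
Such solutions are continuous \cite{Kato,Simon}. The \emph{$K$-electron density} is
\begin{equation}\label{eq:rho}
\rho_K(x_1,\dots,x_K)=\binom NK\int_{\R^{3(N-K)}}|\Psi(x_1,\dots,x_K,y)|^2\,dy,
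\end{equation}
where $|\Psi|^2$ includes the sum over spins. The \emph{electron density} is $\rho=\rho_1$. It is the diagonal of the \emph{density matrix} $\gamma(x,x')=N\int\Psi(x,y)\cdot\overline{\Psi(x',y)}\,dy$.

Much is known about the regularity of these functions from the work of Fournais, M.~and T.~Hoffmann-Ostenhof and S\o rensen. The density is real analytic away from the nuclei \cite{analytic}. Where exactly two particles meet, with relative coordinate $r$, one has $\psi=\psi^{(1)}+|r|\psi^{(2)}$ with real analytic $\psi^{(1)},\psi^{(2)}$ \cite{KS}. The orbitals and densities of Hartree--Fock and multiconfiguration theory have the same form at the nuclei \cite{MC}.

Far less is known about the more elementary question whether $\rho$ can vanish. Without the Pauli principle the ground state is a positive function \cite{RS4}, and this settles ground states with $N\le q$. For $N>q$ the wavefunction has nodes. The question is then whether the nodal set can contain a whole subspace $\{x_1=a\}$. The closest earlier result is that of \cite{positivity}: for a physical ground state of an atom, the spherical average of $\rho$ about the nucleus is positive at every radius, including zero. Exponential lower bounds for this average are studied in \cite{Goto}. Pointwise positivity is a common hypothesis in density functional theory. Lauritsen, Lewin and Oldenburg \cite{LLO} need it to apply their solution of the time-dependent inverse problem to ground states, and they record it as expected but unproved for three-dimensional Coulomb systems.

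Our main result gives pointwise positivity away from the nuclei. It requires no minimality of the energy, no symmetry and no decay.

\begin{thm}\label{thm:main}
Let $\psi\ne0$ solve \eqref{eq:S}, with $H$ given by \eqref{eq:H}--\eqref{eq:V}. Let $K\ge1$, and assume that
\begin{equation}\label{eq:NK}
N\ge K+3,\qquad\text{or}\qquad K=1,\ N=3,\ L\ge2 .
\end{equation}
\begin{enumerate}
\item[(a)] If $a_1,\dots,a_K\in\R^3\setminus\{R_1,\dots,R_L\}$ are distinct, then $\psi(a_1,\dots,a_K,\cdot\,)$ does not vanish identically.
\item[(b)] For $K=1$, the functions $\psi(a,\cdot\,)$, $a\in\R^3\setminus\{R_1,\dots,R_L\}$, are linearly independent.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:density}
Assume that $N\ge4$, or that $N=3$ and $L\ge2$. Let $\Psi$ be any eigenfunction of $H$.
\begin{enumerate}
\item[(i)] We have $\rho(x)>0$ for all $x\in\R^3\setminus\{R_1,\dots,R_L\}$. For any distinct points $x_1,\dots,x_n$ of this set, the matrix $(\gamma(x_i,x_j))_{i,j}$ is positive definite.
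\item[(ii)] If $K\le N-3$, then $\rho_K>0$ at every $K$-tuple of distinct points of this set.
\item[(iii)] If $\Psi$ is a ground state of an atom, then $\rho>0$ on all of $\R^3$.
\end{enumerate}
\end{cor}

Parts (i) and (ii) follow by applying Theorem~\ref{thm:main} to a non-zero spin component. In (iii), positivity at the nucleus itself is the result of \cite{positivity} quoted above.

\begin{remark}
(i) The electron repulsion is essential. Without it, a Slater determinant of hydrogenic orbitals with non-zero magnetic quantum numbers is an atomic eigenfunction. Its density vanishes on an axis, however large $N$ is.

(ii) Some lower bound on $N$ is needed. The two-electron atomic state $2p^2\,{}^3P^e$ (see \cite{GP}) has the form $(x_1\times x_2)_3\,F(|x_1|,|x_2|,|x_1-x_2|)$, so its density also vanishes on an axis.

(iii) Friesecke \cite{Friesecke} showed that $\gamma$ has infinite rank, so that the multiconfiguration method is never exact. Corollary~\ref{cor:density}(i) is a pointwise strengthening of this. Together with \cite{analytic}, it also shows that $\sqrt\rho$ and $\log\rho$ are real analytic away from the nuclei.
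\end{remark}

With five electrons the nuclei are not needed, and the argument becomes local.

\begin{thm}\label{thm:local}
Let $N\ge5$ and $a\in\R^3$. In \eqref{eq:H}, let $V,V_{ee}\in L^p_{\rm loc}(\R^3;\R)$ for some $p>2$, with $V_{ee}$ even. Assume that $V$ is real analytic near $a$ and that $V_{ee}(x)-|x|^{-1}$ is real analytic near $0$. If $\psi\neq0$ solves \eqref{eq:S}, then $\psi(a,\cdot\,)$ does not vanish identically on any neighbourhood of $(a,\dots,a)$.
\end{thm}

This covers periodic potentials and the periodic Coulomb interaction. Hence every eigenfunction of $N\ge5$ electrons on a three-dimensional torus, in a real analytic potential, has a strictly positive density. This is the property asked for in \cite{LLO}.

\begin{remark}
Some cases remain open. Theorem~\ref{thm:main} does not cover three-electron atoms, and Theorem~\ref{thm:local} does not cover $N=3,4$. Our method also gives no information at the positions of point nuclei.
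\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

We hold $K$ electrons near $a_1,\dots,a_K$ and let two disjoint pairs of other particles coalesce elsewhere. We first show that the structure found in \cite{KS} for one pair always breaks down for two pairs: there is a logarithmic singularity on a complex cone. Its amplitude solves a transport equation along the rays of the cone. The monodromy of that equation then prevents the amplitude from vanishing at $(a_1,\dots,a_K)$.

Logarithms at three-particle coalescences go back to Fock \cite{Fock}; see also \cite{sharp}. The transport equation is that of a progressing wave expansion \cite{Lax}. Fast particles are used to probe a potential in \cite{EW}, and monodromy along a special complex trajectory is the basis of Ziglin's non-integrability theorem \cite{Ziglin}. No result from these papers is needed below.

\subsection{Two coalescing pairs}
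If $N\ge K+3$, pair~1 consists of electron $K+1$ and the nucleus at $R_1$, and pair~2 consists of electrons $K+2$ and $K+3$. In the other case of \eqref{eq:NK}, we pair electron~2 with $R_1$ and electron~3 with $R_2$. Pair $j$ has a centre $Y_j$ and a relative coordinate $r_j\in\R^3$:
\begin{itemize}
\item For an electron and the nucleus $R_k$, put $Y_j=R_k$ and write the electron position as $Y_j+r_j$. Set $g_j=-Z_k$ and $\kappa_j=1$.
\item For two electrons, write their positions as $Y_j\pm r_j/\sqrt2$. Set $g_j=1/\sqrt2$ and $\kappa_j=2$.
\end{itemize}
Put $r=(r_1,r_2)$, $s_j=|r_j|$ and $\omega_j=r_j/s_j$. Put $\xi_i=x_i-a_i$ for $i\le K$. Let $w$ collect the vector $\sqrt2\,Y_j$ of each electron pair and the positions of all electrons not yet mentioned. Write $v=(\xi,w)$.

We call the $a_i$, the nuclei and the positions of these remaining electrons the \emph{static points}. Choose $w^0$ so that the static points are distinct, $Y_1\ne Y_2$, and the centre of an electron pair is neither a static point nor the midpoint of two static points. Let $\cW$ be a small ball about $w^0$, whose size is fixed in Section~\ref{sec:mono}. Let $\cO$ be the product of a small ball about $\xi=0$ with $\cW$. For $v\in\cO$ and $r$ in a small ball $B\subset\R^6$ about $0$, equation \eqref{eq:S} reads
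\begin{equation}\label{eq:loc}
\big(h_1+h_2-\Delta_v+U(r,v)\big)\psi=0,\qquad h_j=-\Delta_{r_j}+\frac{g_j}{s_j}.
\end{equation}
Here $U$ is real analytic, and it is even in $r_j$ if $\kappa_j=2$.

Let $W$ be the Taylor term of $U$ of bidegree $(\kappa_1,\kappa_2)$ in $(r_1,r_2)$. It is a non-zero multiple of $(r_1\cdot\nabla)^{\kappa_1}(r_2\cdot\nabla)^{\kappa_2}|x|^{-1}$ at $x=Y_1-Y_2$. For $r_1=r_2=\zeta\in\C^3$ with $\zeta\cdot\zeta=0$, this is a non-zero multiple of $(\zeta\cdot x)^{\kappa_1+\kappa_2}$. Hence, for every $w\in\cW$,
\begin{equation}\label{eq:W}
W\ne0\quad\text{in the integral domain}\quad \C[r_1,r_2]/(r_1\cdot r_1,\,r_2\cdot r_2).
\end{equation}

Call a function of $r$ \emph{log-homogeneous of degree $n$} if it is a finite sum of terms $|r|^n(\log|r|)^p\varphi(r/|r|)$, where $\varphi\in W^{2,2}(\Sph^5)$ contains only finitely many spherical harmonics in $\omega_1$ and $\omega_2$. Let $X_\mu$ be the space of functions on $B$ with finite norm
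\[
\sup_{\epsilon>0}\ \epsilon^{-\mu-3}\|u\|_{L^2(B\cap\{\epsilon/2<|r|<\epsilon\})}.
\]
The following expansion is of a standard type \cite{Kondratev}. We prove it in Appendix~\ref{app}.

\begin{prop}\label{prop:exp}
There are functions $\psi_n(r,v)$, $n\ge0$, each a finite sum of products of a log-homogeneous function of degree $n$ and an element of $C^\infty(\cO)$, such that
\begin{equation}\label{eq:asym}
\psi-\sum_{k<n}\psi_k\in C^\infty(\cO;X_{n-1/2}),\qquad n\ge0.
\end{equation}
The series $\sum\psi_n$ solves \eqref{eq:loc} formally. That is, if $U_k$ is the Taylor term of $U$ of degree $k$ in $r$, and $\psi_n=0$ for $n<0$, then
\begin{equation}\label{eq:rec}
\Delta_r\psi_n=F_n:=\Big(\frac{g_1}{s_1}+\frac{g_2}{s_2}\Big)\psi_{n-1}-\Delta_v\psi_{n-2}+\sum_{k\ge0}U_k\psi_{n-2-k}.
\end{equation}
\end{prop}

We do not need the series to converge. A log-homogeneous function of degree $n$ which lies in $X_{n+1/2}$ is zero. Therefore $\psi|_{\xi=0}=0$ implies $\psi_n|_{\xi=0}=0$ for all $n$.

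Let $\widehat\psi_n$ be the Taylor series of $\psi_n$ at $\xi=0$. It has coefficients in $\cM=C^\infty(\cW)[[\xi]]$. We use the strong unique continuation theorem of \cite{Garrigue}: if $V,V_{ee}\in L^p_{\rm loc}(\R^3)$ with $p>2$, then a solution of \eqref{eq:S} which vanishes to infinite order at a point, in the $L^2$ sense, is zero. By \eqref{eq:asym}, applied near $(r,\xi,w)=(0,0,w^0)$, it follows that
\begin{equation}\label{eq:nonzero}
\widehat\psi_n\ne0\quad\text{for some }n.
\end{equation}

\subsection{The singularity on the complex cone}
Let $\cH_l$ be the space of homogeneous harmonic polynomials of degree $l$ on $\R^3$, and fix a basis in each $\cH_l$. Then $\widehat\psi_n$ is a finite sum of terms $P_1(r_1)P_2(r_2)f(s_1,s_2)$ with basis elements $P_j\in\cH_{l_j}$. We call $f$ a \emph{radial factor}. It is a finite sum
\[
f=s_1^\mu\sum_p(\log s_1)^pf_p(\tau),\qquad \tau=s_2/s_1,\quad \mu=n-l_1-l_2 .
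\]
In what follows $\iota$ denotes one of the two numbers $\pm\mathrm i$.

\begin{lemma}\label{lem:cont}
Each $f_p$ extends holomorphically to $\operatorname{Re}\tau>0$. Near $\tau=\iota$ it is a polynomial in $\log(\tau-\iota)$ with holomorphic coefficients. If this logarithm occurs in no $\widehat\psi_n$, for either value of $\iota$, then all radial factors are polynomials in $s_1,s_2$.
\end{lemma}

\begin{proof}
The coefficients in $\cM$ are only parameters here. On radial factors, $\Delta_r$ acts as $\sum_j(\partial_{s_j}^2+(2l_j+2)s_j^{-1}\partial_{s_j})$. So \eqref{eq:rec} gives
\begin{equation}\label{eq:ode}
(1+\tau^2)f_p''+\Big(\frac{2l_2+2}\tau-(2\mu+2l_1)\tau\Big)f_p'+\mu(\mu+2l_1+1)f_p=S_p .
\end{equation}
Here $S_p$ is the corresponding coefficient of $F_n$ plus a linear combination of $f_{p+1}$, $\tau f_{p+1}'$ and $f_{p+2}$. The singular points are $0,\pm\mathrm i,\infty$, and all are regular. The exponents at $\pm\mathrm i$ are $0$ and $n+2$. Since these are non-negative integers, the first two claims follow from the Frobenius method, by induction on $n$ and downward induction on $p$.

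Now assume that the logarithms are absent, and that the radial factors of $\widehat\psi_k$ are polynomials for $k<n$. We show by downward induction on $p$ that $f_p$ is a polynomial. By the induction hypotheses, $\tau S_p$ is a polynomial. The exponents at $\tau=0$ are $0$ and $-2l_2-1$. Thus $f_p$ is the sum of a function holomorphic at $0$ and a multiple of a solution of size $\tau^{-2l_2-1}$. The latter is excluded because $\psi_n$ is locally in $W^{1,2}$. By assumption $f_p$ is also holomorphic at $\pm\mathrm i$, so it is entire. It has polynomial growth because $\infty$ is a regular singular point. Hence it is a polynomial.

So $f$ is a polynomial in $s_2$, $s_1^{\pm1}$ and $\log s_1$. By symmetry it is also a polynomial in $s_1$, $s_2^{\pm1}$ and $\log s_2$. Therefore it is a polynomial in $s_1,s_2$.
\end{proof}

The next proposition is proved in Section~\ref{sec:log}.

\begin{prop}\label{prop:log}
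Equation \eqref{eq:loc} has no non-zero formal solution with coefficients in $\cM$ whose radial factors are all polynomials in $s_1,s_2$.
\end{prop}

By \eqref{eq:nonzero}, Lemma~\ref{lem:cont} and Proposition~\ref{prop:log}, the logarithm does occur for some $\iota$. Fix this $\iota$ and introduce coordinates $t,z$ by
\[
s_1=t+z,\qquad s_2=\iota(t-z).
\]
Then $\partial_{s_1}^2+\partial_{s_2}^2=\partial_t\partial_z$ and $\tau-\iota=-2\iota z/(t+z)$. Write $\eta=\log z$. By Lemma~\ref{lem:cont}, the continuation of $s_1s_2\widehat\psi_n$ to small $z/t$ has a convergent expansion in the monomials $z^kt^{n+2-k}$, $k\ge0$, with coefficients polynomial in $\eta$ and $\log t$. Let $\Phi$ be the formal sum of these expansions over $n$. It satisfies
\begin{equation}\label{eq:wave}
\partial_t\partial_z\Phi=(-\Delta_\xi+T+U)\Phi,\qquad
T=-\Delta_w+\sum_{j=1}^2\Big(\frac{g_j}{s_j}-\frac{\Delta_{\omega_j}}{s_j^2}\Big),
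\end{equation}
where $T$ and $U$ are expanded in powers of $z$ and $\xi$. The formal derivative with respect to the symbol $\eta$ commutes with all operators in \eqref{eq:wave}. Hence
\[
A:=\partial_\eta\Phi
\]
is a non-zero formal solution of \eqref{eq:wave}.

The series $A$ has no term of order $z^0$. Indeed, the coefficient of $z^{-1}$ in \eqref{eq:wave} shows that such a term is annihilated by $\partial_t$, while it contains only powers $t^{n+2}$, $n\geq 0$, times logarithms. On series in $z^k\eta^p$ with $k\ge1$ the operator $\partial_z$ is injective. So is its right inverse $J$, given for polynomials $P$ by
\[
J\big(z^kP(\eta)\big)=z^{k+1}(k+1+\partial_\eta)^{-1}P(\eta).
\]
We obtain the \emph{transport equation}
\begin{equation}\label{eq:transport}
\partial_tA=\cA(t)A,\qquad \cA(t)=J(-\Delta_\xi+T+U).
\end{equation}

Let $\Omega\subset\Sph^2\times\Sph^2$ be open. By a \emph{solution near $t_*$} we mean a formal series
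\[
\sum_{k\ge1}\sum_\alpha z^k\xi^\alpha A_{k,\alpha}(\eta;t,\omega,w)
\]
which solves \eqref{eq:transport}, where each $A_{k,\alpha}$ is polynomial in $\eta$, holomorphic in $t$ near $t_*$, and smooth in $(\omega,w)\in\Omega\times\cW$. The following is proved in Section~\ref{sec:mono}.

\begin{prop}\label{prop:mono}
One can choose $\Omega\neq\emptyset$, $\cW$ and $t_*>0$ so that the following holds for both values of $\iota$. The Taylor coefficients of $U$ in $(z,\xi)$ are holomorphic in $|t|<2t_*$, and every solution of \eqref{eq:transport} near $t_*$ which vanishes at $\xi=0$ is zero.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
So far the coefficients $A_{k,\alpha}$ of $A=\partial_\eta\Phi$ are formal series in $t$. Since $J$ raises the power of $z$, equation \eqref{eq:transport} expresses $\partial_tA_{k,\alpha}$ through finitely many $A_{k',\alpha'}$ with $k'<k$. The constant of integration comes from a single $\widehat\psi_n$, so it is polynomial in $\eta$. By induction on $k$, each $A_{k,\alpha}$ is a polynomial in $\eta$ and $\log t$ whose coefficients are Laurent series convergent in $0<|t|<2t_*$. Thus $A$ is a solution near $t_*$.

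Every coefficient of the formal series $A$ is a polynomial in $\omega$, so $A$ is still non-zero on $\Omega\times\cW$. If $\psi(a_1,\dots,a_K,\cdot\,)$ vanished identically, then all $\psi_n$, and hence $A$, would vanish at $\xi=0$. This contradicts Proposition~\ref{prop:mono}.
\end{proof}

Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:local} are proved at the end of Section~\ref{sec:mono}.

\section{Proof of Proposition~\ref{prop:log}}\label{sec:log}

The obstruction comes from the dependence of the cusp conditions on angular momentum. We begin with one pair and drop the index $j$.

On $\cH_l\otimes\C[[s]]$ the operator $h=-\Delta+g/s$ acts on the radial factor by
\begin{equation}\label{eq:hl}
s^k\mapsto-k(k+2l+1)s^{k-2}+gs^{k-1}.
\end{equation}
This maps $s\C[[s]]$ bijectively onto $s^{-1}\C[[s]]$; let $G_l$ be the inverse. The kernel in $\C[[s]]$ is spanned by a series $e_{l,0}=1+O(s)$. For $n\ge0$ put
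\[
e_{l,n}=G_l^ne_{l,0},\qquad o_{l,n}=G_l^ns^{-1}.
\]
By \eqref{eq:hl}, their leading terms are positive multiples of $(-1)^ns^{2n}$ and $(-1)^ns^{2n-1}$. So these series form a topological basis of $s^{-1}\C[[s]]$. Omitting $o_{l,0}$ gives a basis of $\C[[s]]$. In each sector $l$, let $\Pi$ be the projection onto the span of the $o_{l,n}$ along the span of the $e_{l,n}$. Since $h$ lowers the index $n$ by one, $\Pi h=h\Pi$ on $\C[[s]]$.

\begin{lemma}\label{lem:sign}
Let $l'>l$, and regard $e_{l,n}$ as a radial factor in the sector $l'$. Then
\[
\Pi e_{l,n}=\beta_n\,o_{l',n+1}+O(s^{2n+3}),\qquad\text{where } g\beta_n<0\ \text{ for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
Write $e_{l,n}=C_{l,n}s^{2n}(1+gc_{l,n}s+\dots)$. Then
\[
e_{l,n}-\frac{C_{l,n}}{C_{l',n}}e_{l',n}=C_{l,n}\,g\,(c_{l,n}-c_{l',n})s^{2n+1}+\dots
\]
The number $C_{l,n}$ and the leading coefficient of $o_{l',n+1}$ have opposite signs. It therefore suffices to show that $c_{l,n}$ is strictly decreasing in $l$.

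Put $k=2n+2l+2$ and $c_{l,-1}=0$. From \eqref{eq:hl} we get
\begin{equation}\label{eq:c1}
(2n+1)k\,c_{l,n}=1+2n(k-1)c_{l,n-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:c2}
(2n+1)c_{l,n}=\frac1{2l+2}+2n\,c_{l+1,n-1}.
\end{equation}
For $n=0$ this is \eqref{eq:c1}. Assume it for $n-1$, and use it to eliminate $(2n-2)c_{l+1,n-2}$ from \eqref{eq:c1} written for $(l+1,n-1)$. This gives
\[
k\,c_{l+1,n-1}=(k-1)c_{l,n-1}-\frac1{2l+2}.
\]
Inserting this into \eqref{eq:c1} yields \eqref{eq:c2}. The monotonicity follows from \eqref{eq:c2} by induction on $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $\Pi_j$ be the projection for pair $j$. Let $\ord$ denote the lowest total degree in $r$ of a formal series. Neither projection lowers the order. We use two further facts.
\begin{enumerate}
\item[(1)] If $\ord y\ge k$ and the term of degree $k$ in $y$ is a polynomial in $r$, then $\ord\Pi_jy\ge k+1$.
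\item[(2)] If $y=\Pi_jy\neq0$ has polynomial radial factors, then $\ord(h_1+h_2)y=\ord y-2$.
\end{enumerate}
Fact (1) holds because the radial factors of a polynomial are even in $s_j$. For (2), the leading radial factors of $y$ are odd in $s_j$. The operator $\Delta_r$ is injective on such terms, as one sees from \eqref{eq:hl} by looking at the lowest power of $s_j$.

Suppose that $u\ne0$ is a formal solution with polynomial radial factors, and let $m=\ord u$. Its leading term $u_m$ satisfies $\Delta_ru_m=0$. By the injectivity just noted, $u_m$ is a harmonic polynomial. Decompose
\[
-\Delta_v+U=M+U^{(1)}(r_1)+U^{(2)}(r_2)+U^{(12)}(r_1,r_2),
\]
where $M$ is independent of $r$. Every monomial of $U^{(j)}$ and of $U^{(12)}$ has degree at least $\kappa_j$ in $r_j$. The lowest term of $U^{(12)}$ is $W$, of degree $\kappa=\kappa_1+\kappa_2$.

Applying $\Pi_2$ to the equation gives
\[
(h_1+h_2+M+U^{(1)})\Pi_2u=-\Pi_2(U^{(2)}+U^{(12)})u .
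\]
By (1), (2) and symmetry,
\begin{equation}\label{eq:ordPi}
\ord\Pi_ju\ge m+\kappa_j+3,\qquad j=1,2.
\end{equation}
Next, $y=\Pi_1\Pi_2u$ satisfies
\[
(h_1+h_2+M)y=-\Pi_1U^{(1)}\Pi_2u-\Pi_2U^{(2)}\Pi_1u-\Pi_1\Pi_2U^{(12)}u .
\]
By \eqref{eq:ordPi}, the first two terms on the right have order at least $m+\kappa+3$.

For the third term, expand $u$ in the product basis. Let $u^\sharp$ be the sum of the basis terms of order $m$; they are all of type $e\otimes e$. Basis terms containing an $o$ have order at least $m+4$, by \eqref{eq:ordPi}. On a monomial times a term of type $e\otimes e$, the operator $\Pi_1\Pi_2$ raises the order by at least two, by (1) in each variable. Hence the right side has order at least $m+\kappa+2$, and $\ord y\ge m+\kappa+4$ by (2). Moreover,
\begin{equation}\label{eq:obstr}
\ord\big((h_1+h_2)y+\Pi_1\Pi_2Wu^\sharp\big)\ge m+\kappa+3 .
\end{equation}

Among the sectors $(l_1,l_2)$ occurring in $u_m$, choose one with $l_1+l_2$ maximal. Write $m=l_1+l_2+2n$ and $l_j'=l_j+\kappa_j$. Since $u_m$ is harmonic, the component of $u^\sharp$ in this sector is $P\otimes f$, where
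\[
0\ne P\in\cH_{l_1}\otimes\cH_{l_2}\otimes\cM,\qquad f=\sum_{n_1+n_2=n}(-1)^{n_2}e_{l_1,n_1}\otimes e_{l_2,n_2}.
\]
By maximality, the component of $Wu^\sharp$ in the sector $(l_1',l_2')$ is $P'\otimes f$, where $P'$ is the harmonic representative of $WP$ modulo $r_1\cdot r_1$ and $r_2\cdot r_2$. By \eqref{eq:W}, $P'\ne0$.

On the range of $\Pi_1\Pi_2$ define a linear map $\Lambda$ as follows. Take the coefficients of $o_{l_1',k_1}\otimes o_{l_2',k_2}$ with $k_1+k_2=n+2$ in the sector $(l_1',l_2')$, and add them with the signs $(-1)^{k_2}$. These basis terms have order $m+\kappa+2$, so $\Lambda$ annihilates the series in \eqref{eq:obstr}. It also annihilates $(h_1+h_2)y$. Indeed, $y$ contains only terms with $k_1,k_2\ge1$, and the contributions of $h_1$ and $h_2$ cancel for each of them. But Lemma~\ref{lem:sign} gives
\[
\Lambda(\Pi_1\Pi_2Wu^\sharp)=-P'\sum_{n_1+n_2=n}\beta^{(1)}_{n_1}\beta^{(2)}_{n_2}\ne0,
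\]
because every term of the sum has the sign of $g_1g_2$. This is a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:mono}}\label{sec:mono}

\subsection{Choice of the rays}
At $z=0$, an electron of pair $j$ has the complex position $Y_j+\lambda t\omega_j$. For $j=1$ the constant $\lambda$ is $1$ or $\pm1/\sqrt2$, according to the type of the pair. For $j=2$ it is $\iota$ times one of these numbers. The squared distance from this electron to a static point $Y_j+d$, $d\ne0$, is
\begin{equation}\label{eq:D}
D(t)=(d-\lambda t\omega_j)\cdot(d-\lambda t\omega_j).
\end{equation}
It vanishes where $\lambda t=\omega_j\cdot d\pm\mathrm i|\omega_j\times d|$. Let $\Sigma$ consist of $0$, the zeros of all these polynomials, and the zeros of the squared distances between electrons of different pairs. The coefficients of $\cA(t)$ continue analytically along every path in $\C\setminus\Sigma$.

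For $w=w^0$, for generic $(\omega_1,\omega_2)$, and for both values of $\iota$, the following hold.
\begin{enumerate}
\item[(G1)] The zeros of each polynomial \eqref{eq:D} are simple, and they are not zeros of any of the other squared distances.
\item[(G2)] The vector $\nu=\omega_1\times\omega_2$ satisfies $\nu\cdot(a_i-Y_1)\ne0$ for all $i$.
\end{enumerate}
Condition (G2) and the simplicity of the zeros are clear. Within one pair, replacing $\lambda$ by $-\lambda$ amounts to replacing $d$ by $-d$. The vectors $d$ (or $\pm d$, for an electron pair) are distinct by the choice of $w^0$. So generically their scalar products with $\omega_j$ are distinct, and then so are the zeros. Next fix $\omega_1$ and a simple zero $t_0$ of a polynomial \eqref{eq:D} of pair~1. At $t_0$, every squared distance in $U$ involving an electron of pair~2 has the form $(c-\lambda t_0\omega_2)\cdot(c-\lambda t_0\omega_2)$ with $c\in\C^3\setminus\{0\}$. This is a non-constant affine function of $\omega_2$. The same applies with the pairs exchanged. Hence none of the relevant resultants vanishes identically on $\Sph^2\times\Sph^2$, and (G1) holds generically.

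Fix such a direction. Choose $t_*>0$ so that $0$ is the only point of $\Sigma$ in $|t|\le 2t_*$. A \emph{loop around} a subset of $\Sigma$ is a simple closed curve through $t_*$ which avoids $\Sigma$ and encloses exactly that subset. We need finitely many loops. Having fixed them, we take the neighbourhoods $\Omega$ and $\cW$ so small that these properties persist on $\Omega\times\cW$.

\subsection{Weights and monodromy}
Give $z^k\xi^\alpha\eta^p$ the \emph{weight} $2k+|\alpha|$. Then $J$ raises weight by two, and $\cA=\cA_0+\cA_2+\cA_3+\dots$, where $\cA_k$ raises weight by $k$. With $|_0$ denoting evaluation of coefficients at $z=0$, $\xi=0$,
\begin{align*}
\cA_0&=-J\Delta_\xi,&\cA_2&=J\,(T+U)|_0,\\
\cA_3&=J\,\xi\cdot\nabla_\xi U|_0,&\cA_4&=\tfrac12J\,\xi\cdot(\nabla_\xi^2U|_0)\,\xi+Jz\,\big(\partial_z(T+U)\big)|_0 .
\end{align*}
The \emph{leading part} $b$ of a non-zero solution is its component of lowest weight. It is a polynomial in $\xi$, and
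\begin{equation}\label{eq:heat}
\partial_tb=-J\Delta_\xi b.
\end{equation}

Each coefficient of a solution is given by finitely many iterated integrals, so solutions continue along every path in $\C\setminus\Sigma$. For a closed path $\sigma$ from $t$ to $t$, with $t$ near $t_*$, the continued value is $M_\sigma A(t)$, where
\begin{equation}\label{eq:dyson}
\begin{gathered}
M_\sigma=1+\int_\sigma\mathcal B(s)\,ds+\iint_{s'\text{ before }s}\mathcal B(s)\mathcal B(s')\,ds'\,ds+\dots,\\
\mathcal B(s)=e^{(t-s)\cA_0}\big(\cA(s)-\cA_0\big)e^{(s-t)\cA_0}.
\end{gathered}
\end{equation}
All these series are finite at each power of $z$. The conjugation preserves weights, leaves $\cA_2$ unchanged, and replaces $\xi$ by
\begin{equation}\label{eq:conj}
\xi+2(s-t)J\nabla_\xi .
\end{equation}

Let $\cZ$ be the space of solutions near $t_*$ which vanish at $\xi=0$. This vanishing persists under analytic continuation. Hence $M_\sigma\cZ\subset\cZ$ whenever the coefficients of $\cA$ return to their initial branches along $\sigma$. We use two kinds of such loops.

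First, let $M_0$ belong to the circle $|t|=t_*$. The coefficients of $U$ are holomorphic inside it, so
\begin{equation}\label{eq:M0}
c_0^{-1}(M_0-1)=J+\mathcal R+O(5),\qquad c_0=2\pi\mathrm i\,(g_1+g_2/\iota)\neq0 .
\end{equation}
Here $O(5)$ raises weight by at least five. The letter $\mathcal R$ stands for any operator of weight four of the form $\sum_k\mathcal R_k(t)\Delta_\xi^k$, where the $\mathcal R_k(t)$ act only on $z,\eta,\omega,w$. Such operators account for the double integral of $\cA_2$ and for the second term of $\cA_4$.

Second, fix $i\le K$ and an electron of pair $j$. Let $D$ be given by \eqref{eq:D} with $d=a_i-Y_j$, and let $\sigma$ be a loop around both zeros of $D$. Then $D^{-1/2}$ is single-valued on and outside $\sigma$. By (G1), all other terms of $T+U$ are holomorphic inside $\sigma$. As $s\to\infty$, we have to leading order, with a common sign,
\[
D^{-1/2}\sim\pm\frac1{\lambda s},\qquad
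\nabla_dD^{-1/2}\sim\pm\frac{\omega_j}{\lambda^2s^2},\qquad
\nabla_d^2D^{-1/2}\sim\pm\frac{3\,\omega_j\otimes\omega_j-1}{\lambda^3s^3}.
\]
We insert \eqref{eq:conj} into \eqref{eq:dyson} and take residues at infinity. With $c_\sigma=\pm2\pi\mathrm i/\lambda$, which does not depend on $(\omega,w)$, we find
\begin{equation}\label{eq:M}
\begin{split}
c_\sigma^{-1}(M_\sigma-1)=J&+\frac2\lambda J^2\,\omega_j\cdot\nabla_{\xi_i}\\
&+\frac2{\lambda^2}J^3\big(3(\omega_j\cdot\nabla_{\xi_i})^2-\Delta_{\xi_i}\big)+\mathcal R+O(5).
\end{split}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Suppose that $\cZ\ne\{0\}$. Choose a non-zero $A\in\cZ$ whose leading part $b$ has the smallest possible order $m$ of vanishing at $\xi=0$. Here $b$ is regarded as a polynomial in $\xi$ whose coefficients are functions of all the other variables. Then $m\ge1$. Let $b_m\ne0$ be the part of $b$ of degree $m$ in $\xi$.

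\smallskip
\emph{Step 1: $b_m$ depends on $\xi$ only through the variables $\nu\cdot\xi_i$.} The difference of \eqref{eq:M} and \eqref{eq:M0} maps $\cZ$ into itself. Thus $J^2\omega_j\cdot\nabla_{\xi_i}b$ is either zero or the leading part of an element of $\cZ$. By minimality it vanishes to order at least $m$. Since $J$ is injective, $\omega_j\cdot\nabla_{\xi_i}b_m=0$ for $j=1,2$ and all $i$.

\smallskip
\emph{Step 2: $\Delta_{\xi_i}b_m=0$ for each $i$.} By \eqref{eq:heat}, all $\Delta_\xi^kb$ vanish to order at least $m$. For $K=1$ this proves the claim. In general it shows that $\mathcal Rb$ vanishes to order at least $m$.

If $K\ge2$, pair~2 consists of two electrons, with opposite values of $\lambda$. Add \eqref{eq:M} for these two electrons and subtract twice \eqref{eq:M0}. The terms of weights two and three cancel. Minimality now shows that $(3(\omega_2\cdot\nabla_{\xi_i})^2-\Delta_{\xi_i})b$ vanishes to order at least $m$. With Step~1, this proves the claim.

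Steps 1 and 2 give
\begin{equation}\label{eq:bm}
b_m=\sum_{I\subset\{1,\dots,K\},\ |I|=m}b_I\prod_{i\in I}(\nu\cdot\xi_i).\end{equation}

\smallskip
\emph{Step 3: every $b_I$ is zero.} We now use loops which change the branch of the potential. Fix $I$ and one electron of pair~1. For $i\in I$, let $D_i$ be its squared distance to $a_i$, and let $\sigma_i$ be a loop around just one zero $t_i$ of $D_i$. Put
\[
\mathcal F_i=\nabla_dD_i^{-1/2},\qquad
\Theta_i(t)=\int_{t_*}^tD_i(s)^{-1/2}\,ds,\qquad \Theta=\sum_{i\in I}\Theta_i .
\]
The series $\widetilde A=e^{-J\Theta}A$ has leading part $b$, and all its continuations vanish at $\xi=0$. It solves $\partial_t\widetilde A=\widetilde\cA\widetilde A$. Since $zJ-Jz=J^2$, the operator $\widetilde\cA$ is obtained from $\cA$ by deleting the terms $JD_i^{-1/2}$, $i\in I$, and substituting
\[
z\mapsto z+\Theta J^2,\qquad \nabla_{\omega,w}\mapsto\nabla_{\omega,w}+J\,\nabla_{\omega,w}\Theta .
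\]

Multiply out. By an \emph{$i$-factor} we mean $\Theta_i$, a derivative of $\Theta_i$, or a Taylor coefficient in $(z,\xi)$ of the repulsion between electron $i\in I$ and the chosen electron. By (G1), only $i$-factors are singular at $t_i$. Consider a term of $\widetilde\cA$ which arises from a monomial $z^k\xi^\alpha$ in $T+U$, and which contains $f\ge1$ such factors in total.
\begin{itemize}
\item If it comes from one of these repulsions, then $k+|\alpha|\ge1$ and $f\le k+1$. Its weight is $2k+|\alpha|+2f\ge3f$.
\item Otherwise $f\le k+2$, and its weight is at least $2+2k+2f\ge3f$.
\end{itemize}
The weight equals $3f$ only for the terms $J\mathcal F_i\cdot\xi_i$, where $f=1$, and for certain terms of the form $J^3$ times a function of $(t,\omega,w)$, where $f=2$. All terms with $f=0$, other than $\cA_0$, have positive weight.

For $I'\subset I$, let $\widetilde M_{I'}$ be the operator \eqref{eq:dyson} for $\widetilde\cA$, along the concatenation of the loops $\sigma_i$, $i\in I'$, in increasing order. Put
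\[
\mathcal D=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\widetilde M_{I'} .
\]
Then $\mathcal D\widetilde A$ vanishes at $\xi=0$. If an iterated integral contains no $i$-factor, then $\sigma_i$ can be contracted, so the integral cancels in the alternating sum. Hence $\mathcal D$ raises weight by at least $3m$. Its terms of weight exactly $3m$ contain one $i$-factor for each $i\in I$, and they are built from the two kinds of terms just listed.

Those which contain a term with $f=2$ have fewer than $m$ derivatives in $\xi$, by \eqref{eq:conj}. They annihilate $b$ at $\xi=0$. The others are iterated integrals of the operators
\[
J\mathcal F_i(s)\cdot\big(\xi_i+2(s-t)J\nabla_{\xi_i}\big),\qquad i\in I .
\]
These commute for different $i$, so the sum over orderings is the product of their integrals. Only $\sigma_i$ contributes to the $i$-th integral. Taking the component of $\mathcal D\widetilde A|_{\xi=0}$ whose weight exceeds that of $b$ by $3m$, we obtain
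\begin{equation}\label{eq:final}
\Big(\prod_{i\in I}Q_i(t)\cdot\nabla_{\xi_i}\Big)b_m=0,\qquad Q_i(t)=\int_{\sigma_i}(t-s)\mathcal F_i(s)\,ds .
\end{equation}
The path starts and ends at $t$, and $\mathcal F_i$ changes sign along it. Thus $Q_i''=-2\mathcal F_i$, and by (G2)
\[
\nu\cdot Q_i''(t)=2\,\nu\cdot(a_i-Y_1)\,D_i(t)^{-3/2}\ne0 .
\]
So for every $(\omega,w)$, the holomorphic function $\prod_{i\in I}\nu\cdot Q_i(t)$ does not vanish identically. By \eqref{eq:bm} and \eqref{eq:final}, its product with $b_I$ is zero. Hence $b_I=0$.

Thus $b_m=0$, a contradiction.
\end{proof}

\subsection{The remaining statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $\sum_{k=1}^nc_k\psi(a^{(k)},\cdot\,)=0$, with distinct non-nuclear points $a^{(k)}$ and $c_1\ne0$. Count all the $a^{(k)}$ as static points when choosing $w^0$, the rays and the loops. Carry out the construction of Section~\ref{sec:proof} at each $a^{(k)}$, using the value of $\iota$ found at $a^{(1)}$. This gives solutions $A^{(k)}$ of the respective transport equations with
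\[
A^{(1)}\ne0,\qquad \sum_kc_kA^{(k)}|_{\xi=0}=0 .
\]
Continue this identity along a loop $\sigma$ as in \eqref{eq:M}, belonging to $a^{(1)}$. For $k\ne1$ the equation for $A^{(k)}$ has no singularity inside $\sigma$, so $A^{(k)}$ is unchanged. Therefore $(M_\sigma-1)A^{(1)}$ vanishes at $\xi=0$, and it is zero by Proposition~\ref{prop:mono}. But by \eqref{eq:M} its leading part is $c_\sigma J$ applied to the leading part of $A^{(1)}$, which is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $K=1$ and $a_1=a$, and use the electron pairs $(2,3)$ and $(4,5)$. Choose a configuration, rays and loops as above for the pure Coulomb repulsion. Then shrink the configuration towards $a$, and the loops towards $0$, by a small factor $\delta$.

The function $U$ is the sum of its Coulomb part and a function holomorphic in a complex neighbourhood of $(a,\dots,a)$ which does not depend on $\delta$. For small $\delta$, the second summand is holomorphic in $t$ on a disc containing all the loops. So the proof of Proposition~\ref{prop:mono} is unchanged. The Coulomb part of $W$ scales like $\delta^{-5}$ and the rest is bounded, so \eqref{eq:W} holds for small $\delta$. The unique continuation theorem still gives \eqref{eq:nonzero}. Hence the proof of Theorem~\ref{thm:main}(a) applies. It shows that $\psi(a,\cdot\,)$ does not vanish identically near the chosen configuration, which is arbitrarily close to $(a,\dots,a)$.
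\end{proof}

\appendix
\section{The expansion at two coalescing pairs}\label{app}

Let $X^1_\mu=\{u\in X_\mu:\nabla u\in X_{\mu-1}\}$. Hardy's inequality in $r_j\in\R^3$, applied on dyadic shells, shows that multiplication by $1/s_j$ maps $X_\mu^1$ boundedly into $X_{\mu-1}$. Hardy's inequality in $\R^6$ gives $W^{2,2}(B)\subset X^1_{-1}$.

\begin{lemma}\label{lem:newton}
Let $\mu>-1$ be a non-integer, and let $u\in W^{2,2}(B)$ with $\Delta u\in X_{\mu-2}$. Then $u=P+u'$, where $P$ is a harmonic polynomial of degree less than $\mu$ (zero if $\mu<0$) and $u'\in X^1_\mu$. Both depend linearly and boundedly on $(u,\Delta u)$.
\end{lemma}

\begin{proof}
Let $\Gamma(r)=c|r|^{-4}$ be the fundamental solution of $\Delta$ in $\R^6$, and put
\[
u''(r)=\int_B\Big(\Gamma(r-r')-\sum_{|\alpha|<\mu}\frac{r^\alpha}{\alpha!}(\partial^\alpha\Gamma)(-r')\Big)\Delta u(r')\,dr' .
\]
Let $\epsilon/2<|r|<\epsilon$, and let $k$ be the least integer above $\mu$. For $|r'|>2\epsilon$ the bracket is $O(\epsilon^k|r'|^{-4-k})$. Summing over dyadic shells, this region contributes $O(\epsilon^\mu)$. For $|r'|<2\epsilon$ each Taylor term contributes $O(\epsilon^\mu)$, because $|\alpha|<\mu$. By Young's inequality, the term $\Gamma(r-r')$ from this region has $L^2$ norm on the shell at most $C\epsilon^2\|\Delta u\|_{L^2(|r'|<2\epsilon)}=O(\epsilon^{\mu+3})$. The gradient is estimated in the same way, so $u''\in X^1_\mu$.

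The function $u-u''$ is harmonic. Take $P$ to be its Taylor polynomial of degree less than $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
The singular coefficients in \eqref{eq:loc} do not depend on $v$. Differentiate the equation in $v$, on a slightly larger domain. Hardy's inequality and interior regularity for the Laplacian show inductively that all $\partial_v^\alpha\psi$ lie in $W^{2,2}_{\rm loc}$. Hence $\psi\in C^\infty(\cO;W^{2,2}(B))$.

All memberships below are meant for smooth functions of $v$ with values in the stated space. From $\psi\in X^1_{-3/2}$ and \eqref{eq:loc} we get $\Delta_r\psi\in X_{-5/2}$. So $\psi\in X^1_{-1/2}$, by Lemma~\ref{lem:newton}.

Suppose that $\psi_0,\dots,\psi_{n-1}$ satisfy \eqref{eq:rec} and that $\chi=\psi-\sum_{k<n}\psi_k\in X^1_{n-1/2}$. Then \eqref{eq:loc} gives $\Delta_r\chi-F_n\in X_{n-3/2}$. The function $F_n$ is $|r|^{n-2}$ times a polynomial in $\ell=\log|r|$ with coefficients in $L^2(\Sph^5)$. Moreover,
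\[
\Delta_r\big(|r|^n\varphi(\ell,r/|r|)\big)=|r|^{n-2}\big(\Delta_{\Sph^5}+n(n+4)+(2n+4)\partial_\ell+\partial_\ell^2\big)\varphi .
\]
The operator in brackets maps polynomials in $\ell$ with coefficients in $W^{2,2}(\Sph^5)$ onto those with coefficients in $L^2(\Sph^5)$. To see this, treat the kernel of $\Delta_{\Sph^5}+n(n+4)$ and its orthogonal complement separately. The operator also commutes with the rotations of $\omega_1$ and of $\omega_2$. So there is a solution $\psi_n'$ of $\Delta_r\psi_n'=F_n$ of the required form, and it lies in $W^{2,2}(B)$.

By Lemma~\ref{lem:newton}, $\chi-\psi_n'$ is the sum of a harmonic polynomial $P$ of degree at most $n$ and an element of $X^1_{n+1/2}$. Since $\chi-\psi_n'\in X_{n-1/2}$, the polynomial $P$ is homogeneous of degree $n$. Setting $\psi_n=\psi_n'+P$ completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EW}
V.~Enss and R.~Weder, \emph{The geometrical approach to multidimensional inverse scattering}, J. Math. Phys. \textbf{36} (1995), 3902--3921.

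\bibitem{Fock}
V.~A. Fock, \emph{On the Schr\"odinger equation of the helium atom} (Russian), Izv. Akad. Nauk SSSR Ser. Fiz. \textbf{18} (1954), 161--172.

\bibitem{analytic}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and T.~\O stergaard S\o rensen, \emph{Analyticity of the density of electronic wavefunctions}, Ark. Mat. \textbf{42} (2004), 87--106.

\bibitem{sharp}
\bysame, \emph{Sharp regularity results for Coulombic many-electron wave functions}, Commun. Math. Phys. \textbf{255} (2005), 183--227.

\bibitem{positivity}
\bysame, \emph{Positivity of the spherically averaged atomic one-electron density}, Math. Z. \textbf{259} (2008), 123--130.

\bibitem{KS}
\bysame, \emph{Analytic structure of many-body Coulombic wave functions}, Commun. Math. Phys. \textbf{289} (2009), 291--310.

\bibitem{MC}
\bysame, \emph{Analytic structure of solutions to multiconfiguration equations}, J. Phys. A \textbf{42} (2009), 315208.

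\bibitem{Friesecke}
G.~Friesecke, \emph{On the infinitude of non-zero eigenvalues of the single-electron density matrix for atoms and molecules}, Proc. R. Soc. Lond. A \textbf{459} (2003), 47--52.

\bibitem{Garrigue}
L.~Garrigue, \emph{Unique continuation for many-body Schr\"odinger operators and the Hohenberg--Kohn theorem}, Math. Phys. Anal. Geom. \textbf{21} (2018), Art.~27.

\bibitem{Goto}
Y.~Goto, \emph{Exponential lower bounds for the spherically averaged density of atoms}, preprint (2026), arXiv:2611.17969.

\bibitem{GP}
H.~Grosse and L.~Pittner, \emph{On the number of unnatural parity bound states of the H$^-$ ion}, J. Math. Phys. \textbf{24} (1983), 1142--1147.

\bibitem{Kato}
T.~Kato, \emph{On the eigenfunctions of many-particle systems in quantum mechanics}, Comm. Pure Appl. Math. \textbf{10} (1957), 151--177.

\bibitem{Kondratev}
V.~A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points} (Russian), Trudy Moskov. Mat. Ob\v s\v c. \textbf{16} (1967), 209--292.

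\bibitem{LLO}
A.~B. Lauritsen, M.~Lewin, and J.~Oldenburg, \emph{The inverse problem of time-dependent density functional theory on the torus}, preprint (2026), arXiv:2609.08984.

\bibitem{Lax}
P.~D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. \textbf{24} (1957), 627--646.

\bibitem{RS4}
M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics. IV. Analysis of operators}, Academic Press, New York, 1978.

\bibitem{Simon}
B.~Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 447--526.

\bibitem{Ziglin}
S.~L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I}, Funct. Anal. Appl. \textbf{16} (1982), 181--189.

\end{thebibliography}
\end{document}
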